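\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\parindent0ex
\parskip1ex

\title{Short proofs for Erd\H os-Ko-Rado sets of flags of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma(n,T)$ be the graph on the flags of type $T$ of an $n$-set in which flags in general position are adjacent. Metsch proved two main theorems on the largest independent sets of these graphs, and we give simpler proofs of both. For the first, we shorten the cycle argument to two paragraphs that cover all types at once. The second, which classifies the largest independent sets of $\Gamma(n,\{1,n-2\})$, rested on a computer search for $5\le n\le9$. We derive it by hand from a single exchange of flags. In a separate section we determine the independence number of $\Gamma(n,\{1,n-s\})$ for all $n>2s\ge4$, which confirms a conjecture of Heering.
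\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{flag} of a finite set $S$ is a chain of subsets of $S$ different from $\emptyset$ and $S$. The sizes of its members form its \emph{type}. Subsets $X$ and $Y$ are in \emph{general position} if $X\cap Y=\emptyset$ or $X\cup Y=S$. Two flags are in general position if this holds whenever $X$ belongs to one and $Y$ to the other. This relation defines a graph $\Gamma(S,T)$ on the flags of type $T$, written $\Gamma(n,T)$ when $S=[n]$. The vertex set of a graph $\Gamma$ is $V\Gamma$ and its independence number is $\alpha(\Gamma)$. Two independent sets are \emph{equivalent} if an automorphism of the graph carries one to the other.

For $|T|=1$ the independence number is given by the theorem of Erd\H os, Ko and Rado \cite{EKR}: if $m\ge2k\ge2$, then a family of pairwise intersecting $k$-subsets of an $m$-set has at most $\binom{m-1}{k-1}$ members. The study of larger types was begun by Metsch \cite{Metsch}. The purpose of this paper is to simplify the proofs of his two main theorems.

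\begin{theorem}[Metsch]\label{main1}
Let $b$ and $n$ be positive integers and $\emptyset\ne T\subseteq[n]$. If $\max(T)+3b\le2n<4b$, then
\[
\alpha(\Gamma(n,T\cup\{b\}))=\binom{n-1}{b}\cdot|V\Gamma(b,T)|.
\]
\end{theorem}

In \cite{Metsch} the case $|T|=1$ is settled by counting cyclic orders and quoting Katona's lemma on intersecting arcs \cite{Katona}. A projection result then transfers it to all $T$. The proof in Section~\ref{cycle} needs no projection, no enumeration and no quoted lemma. The gain here is one of economy only. The idea is still Katona's cycle as adapted by Metsch, and the averaging is that of Albertson and Collins \cite{AC}.

\begin{theorem}[Metsch]\label{main2}
If $n\ge5$, then $\alpha(\Gamma(n,\{1,n-2\}))=\binom n3+2$, and the independent sets of this size form exactly three equivalence classes.
\end{theorem}

The only earlier proof that I know is the one in \cite{Metsch}. It uses a chain of eight lemmas to obtain an induction step for $n\ge10$, and a computer for $5\le n\le9$. In Section~\ref{exchange} we argue differently. We pick one point by a degree condition and perform one exchange of flags at this point. Comparing loss and gain gives the bound and the classification together. The induction starts at $n=4$, where the graph consists of three $4$-cycles.

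Improving a configuration at a point of largest degree is in the spirit of Zykov's symmetrization \cite{Zykov}. The same exchange is used by Heering \cite{Heering} for shifted families of type $\{1,n-3\}$, and a related degree argument is used in \cite{AHT} for local Kneser graphs. What is new is the choice of the point, which makes shifting unnecessary and works for all $n\ge5$.

Heering showed, with a computer for $n=9,10$, that $\alpha(\Gamma(n,\{1,n-3\}))=\binom n4+42$ for $n\ge9$. He conjectured that the second formula below holds for every $s$ and all large $n$.

\begin{theorem}\label{main3}
For $s\ge2$ and $n>2s$ we have
\[
\alpha(\Gamma(n,\{1,n-s\}))=
\begin{cases}
(n-s)\binom{n-1}{s-1}&\text{if } n\le s^2+1,\\[3pt]
\binom{n}{s+1}+\frac1s\binom{s^2}{s+1}&\text{if } n\ge s^2+1.
\end{cases}
\]
\end{theorem}

This supplement is proved in Section~\ref{general}. It plays no part in the proofs of Theorems \ref{main1} and \ref{main2}, which use no outside results. Sections~\ref{basic} and~\ref{examples} contain the notation and the extremal sets, and Section~\ref{open} lists two problems.

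\section{Basic observations}\label{basic}

\begin{notation}\rm
For $s\ge2$ and $|S|\ge2s$ put $\Delta_s(S)=\Gamma(S,\{1,|S|-s\})$, and put $\Delta_s(n)=\Delta_s([n])$. We record a vertex $\{\{x\},B\}$ of $\Delta_s(S)$ as $(x,P)$ with $P=S\setminus B$. We call $x$ its \emph{head} and the $s$-set $P$ its \emph{tail}, and we say that it \emph{involves} the points of $P\cup\{x\}$. For $s=2$ we write $(x,yz)$ for $(x,\{y,z\})$.
\end{notation}

\begin{lemma}\label{adjacent}
Consider the graph $\Delta_s(S)$.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item The flags $(x,P)$ and $(x',P')$ are adjacent if and only if $P\cap P'=\emptyset$, $x\in P'$ and $x'\in P$. For $s=2$ the edges thus join $(x,yz)$ to $(y,xw)$, where $x,y,z,w$ are distinct.
\item If a point $v$ lies in no tail of an independent set, then the set stays independent when all flags with head $v$ are added.
\end{enumerate}
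\end{lemma}
\begin{proof}
(a) The sets $S\setminus P$ and $S\setminus P'$ are in general position exactly when they cover $S$. Any other two members of the flags are in general position exactly when they are disjoint. The condition $x\ne x'$ follows from $x\in P'$.

(b) By (a), every neighbor of a flag with head $v$ has $v$ in its tail.
\end{proof}

By (a), if $|S|>2s$, the flags that do not involve a point $v$ induce the graph $\Delta_s(S\setminus\{v\})$.

\begin{lemma}\label{four}
If $|S|=4$, then a largest independent set of $\Delta_2(S)$ consists of the six flags whose tails are the edges of a triangle or of a star $K_{1,3}$ on $S$.
\end{lemma}
\begin{proof}
The graph is a disjoint union of three $4$-cycles, one for each partition of $S$ into two pairs. The two flags with a given tail form a color class of such a cycle. So a largest independent set selects one pair from each partition. These three pairs meet each other, and hence form a triangle or a star.
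\end{proof}

\section{Examples}\label{examples}

The following sets are taken from \cite{Metsch}.

\begin{example}\label{star}\rm
Let $\frac n2<b<n$ and $T\subseteq[b-1]$. Two $b$-subsets of $[n-1]$ are neither disjoint nor cover $[n]$. Hence the flags of type $T\cup\{b\}$ whose $b$-set lies in $[n-1]$ are independent in $\Gamma(n,T\cup\{b\})$. Their number is $\binom{n-1}{b}|V\Gamma(b,T)|$, which is the fraction $(n-b)/n$ of all vertices.
\end{example}

\begin{example}\label{three}\rm
Let $\mathcal C_3$ consist of the three flags $(x,yz)$ with $\{x,y,z\}=[3]$. For $k=4,5$ let $\mathcal C_k$ consist of all flags $(x,1y)$ with $x,y\in[k]$. For $k\in\{3,4,5\}$ and $n\ge\max\{k,4\}$ put
\[
\E_k(n)=\mathcal C_k\cup\{(x,yz)\mid k<x\le n,\ y<x,\ z<x\}.
\]
This set is independent in $\Delta_2(n)$ by Lemma~\ref{adjacent}. As $|\mathcal C_k|=3,6,12$ for $k=3,4,5$, its size is $|\mathcal C_k|+\binom n3-\binom k3=\binom n3+2$.
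\end{example}

We tell these sets apart with the invariant used in \cite[Section 3]{Metsch}.

\begin{lemma}\label{inequivalent}
For $n\ge5$, no two of $\E_3(n)$, $\E_4(n)$ and $\E_5(n)$ are equivalent.
\end{lemma}
\begin{proof}
Let $M_k$ be the set of flags outside $\E_k(n)$ that have exactly two neighbors in $\E_k(n)$. Consider $(x,yz)\notin\E_k(n)$ with $y<z$. Either $x,y,z\le k$, or $z>k$ and $x<z$. In the second case the flag has $z-3$ neighbors $(z,xw)$ in $\E_k(n)$. So the members of $M_k$ involve only points of $[5]$, and so do their neighbors in $\E_k(n)$. We may therefore take $n=5$, and Lemma~\ref{adjacent}(a) gives the following.
\begin{itemize}
\item $M_3$ consists of the flags $(x,y4)$ and $(4,y5)$ with $x,y\in[3]$. It induces three disjoint paths with two edges each.
\item $M_4$ consists of the flags $(x,yz)$, $(1,yz)$ and $(x,15)$ with $x,y,z\in\{2,3,4\}$. It induces three isolated vertices and a $6$-cycle.
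\item $M_5$ consists of the flags on $\{2,3,4,5\}$. It induces three disjoint $4$-cycles.
\end{itemize}
Equivalent sets would give isomorphic induced graphs.
\end{proof}

\section{The cycle method}\label{cycle}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $s=n-b$, so that $s<b$ and $\max(T)\le2s-b$. We use $\Z_n$ as the ground set of $\Gamma=\Gamma(n,T\cup\{b\})$. By Example~\ref{star} it suffices to show that $|\F|\le\frac sn|V\Gamma|$ for every independent set $\F$. Fix a vertex $f$ whose $b$-set is $B=\{s,\dots,n-1\}$ and whose other members lie in $W=\{b,\dots,2s-1\}\subseteq B$. For $s\le d\le n-s$, the complement $\{d,\dots,d+s-1\}$ of $B+d$ lies in $B$ and contains $W$. Applying this to $d$ and to $n-d$ gives $B\cup(B+d)=\Z_n$ and $W\cap(B+d)=(W+d)\cap B=\emptyset$. So the translates $f+i$ and $f+i+d$ are adjacent for all $i$ and all such $d$.

For a permutation $\pi$ of $\Z_n$ put $I=\{i\in\Z_n\mid\pi(f+i)\in\F\}$. If $i\in I$, then every element of $I$ is $i+j$ with $-s<j<s$, and no two of these integers $j$ differ by $s$. They are therefore distinct modulo $s$, and so $|I|\le s$. If $\pi$ is uniformly random, then each $\pi(f+i)$ is a uniformly random vertex. Taking the expectation of $|I|$ gives $n|\F|/|V\Gamma|\le s$.
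\end{proof}

\section{The independence number of $\Gamma(n,\{1,n-2\})$}\label{exchange}

\begin{lemma}\label{key}
Let $n\ge5$ and let $\F$ be a largest independent set of $\Delta_2(n)$. Then some point lies in no tail of $\F$, or $n=5$ and some point lies in every tail of $\F$.
\end{lemma}
\begin{proof}
For $x\in[n]$ let $G_x$ be the graph, without isolated points, whose edges are the pairs $yz$ with $(x,yz)\in\F$. Since $(x,yz)$ and $(y,xw)$ are adjacent unless $z=w$, we have the following.
\begin{itemize}
\item[$(*)$] If $y\in G_x$ and $x\in G_y$, then $y$ is a leaf of $G_x$, $x$ is a leaf of $G_y$, and these two leaves have the same neighbor.
\end{itemize}
Example~\ref{three} gives $|\F|\ge\binom n3+2>2n$, so some $G_x$ has at least three edges. Among the graphs with at least three edges choose $G_v$ with the largest number $d$ of points. Then $d\ge3$. Every $G_x$ has at most $d$ points or at most two edges, so all its degrees are at most $d-1$. Put $r=n-1-d$ and $L=\{x\in G_v\mid v\in G_x\}$, and let $m$ be the number of non-adjacent pairs of points of $G_v$.

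Delete from $\F$ all flags with $v$ in the tail, and add all missing flags with head $v$. The result is independent by Lemma~\ref{adjacent}(b). At least $rd+m$ flags are added. Each of the $r$ points other than $v$ outside $G_v$ is the head of at most $d-1$ deleted flags. By $(*)$, the points of $G_v$ are the heads of exactly $|L|$ deleted flags. As $\F$ is largest, $rd+m\le r(d-1)+|L|$, that is,
\begin{equation}\label{gain}
r+m\le|L|.
\end{equation}
If $L=\emptyset$, then $r=0$ and nothing was deleted, so $v$ lies in no tail of $\F$.

Now let $L\ne\emptyset$. The points of $L$ are leaves of $G_v$, so each of them lies in $d-2$ non-adjacent pairs. A graph with a leaf and at least three edges has at least four points. Hence
\[
2m\ge(d-2)|L|\ge2|L|.
\]
With \eqref{gain} this forces $r=0$ and $d=4$, so $n=5$. It also forces every non-adjacent pair of $G_v$ to lie inside $L$. Four leaves carry only two edges, so $G_v$ has a point $z\notin L$. Such a point is adjacent to all other points of $G_v$, and it is unique because $G_v$ has a leaf. Thus $G_v$ is a star with center $z$ and set of leaves $L$.

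By $(*)$, the flags of $\F$ that involve $v$ are the six flags $(v,zx)$ and $(x,zv)$ with $x\in L$. There are at least six others, so they form a largest independent set of $\Delta_2(L\cup\{z\})$. If one of them had a tail $xy\subseteq L$, then Lemma~\ref{four} would give $(z,xy)\in\F$. But this flag is adjacent to $(x,zv)$. Hence $z$ lies in every tail of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We show by induction on $n\ge4$ that every largest independent set $\F$ of $\Delta_2(n)$ is one of the sets $\E_k(n)$, up to a permutation of $[n]$. The theorem then follows from Example~\ref{three} and Lemma~\ref{inequivalent}.

The case $n=4$ is Lemma~\ref{four}. Let $n\ge5$ and apply Lemma~\ref{key}. If $n=5$ and some point lies in every tail, then $\F=\E_5(5)$ after relabeling. Otherwise we may assume that the point $n$ lies in no tail. By Lemma~\ref{adjacent}(b), $\F$ then consists of all flags with head $n$ and a largest independent set of $\Delta_2(n-1)$. After relabeling the latter is some $\E_k(n-1)$, and so $\F=\E_k(n)$.
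\end{proof}

\section{The independence number of $\Gamma(n,\{1,n-s\})$}\label{general}

In this section we prove Theorem~\ref{main3}. Shifting of flags is due to Heering \cite{Heering}, and so is the observation, for $s=3$, that the family $\mathcal D$ below is intersecting. The new step is the double count \eqref{count}.

For a vertex $f$ of $\Delta_s(n)$ and $p\in[n]$, let $r_f(p)$ be $2$ if $p$ is the head of $f$, $0$ if $p$ is in the tail, and $1$ otherwise. By Lemma~\ref{adjacent}(a), $f$ and $g$ are adjacent if and only if $r_f(p)+r_g(p)\in\{1,2\}$ for all $p$.

\begin{lemma}\label{shift}
The graph $\Delta_s(n)$ has a largest independent set $\F$ with the following property. If $f\in\F$ and $r_f(n)<r_f(i)$, then the transposition $\tau=(i\;n)$ satisfies $\tau f\in\F$.
\end{lemma}
\begin{proof}
Take a largest independent set $\F$ that maximizes $\sum_{f\in\F}r_f(n)$. Fix $i$ and replace every $f\in\F$ that violates the condition by $\tau f$. If there is such an $f$, the sum increases. So it suffices to show that the new set is independent.

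Two new flags are not adjacent, since $\tau$ is an automorphism. Suppose that a new flag $\tau f$ is adjacent to a retained flag $g$. If $r_g(n)<r_g(i)$, then $\tau g$ lies in $\F$ and is adjacent to $f$. Otherwise $r_f(i)+r_g(i)$ and $r_f(n)+r_g(n)$ lie between $r_f(n)+r_g(i)$ and $r_f(i)+r_g(n)$. The last two numbers lie in $\{1,2\}$, so $f$ is adjacent to $g$. Both cases contradict the independence of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $b=n-s$ and $\sigma_n=b\binom{n-1}{s-1}$. For $n=s^2+1$ both formulas equal $s\binom{s^2}{s}$. From there on, the second one grows by $\binom{n-1}{s}$ in the step from $n-1$ to $n$. So the lower bounds follow from Example~\ref{star} and Lemma~\ref{adjacent}(b).

Theorem~\ref{main1} gives the upper bound for $n\le3s-1$, and $3s-1\le s^2+1$. Let $n\ge3s$, take $\F$ as in Lemma~\ref{shift}, and let $t$ be the number of its flags that involve $n$. By induction on $n$ it suffices to show that $t\le\sigma_n-\sigma_{n-1}$ if $n\le s^2+1$, and that $t\le\binom{n-1}{s}$ otherwise.

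Let $\F_0$ be the set of flags of $\F$ with $n$ in the tail, and put $\mathcal D=\{P\setminus\{n\}\mid(x,P)\in\F_0\}$. We claim that $\mathcal D$ is intersecting. Suppose that $(x,D\cup\{n\})$ and $(x',D'\cup\{n\})$ lie in $\F$, where $D,D'\in\mathcal D$ are disjoint. Choose $y\in[n-1]\setminus(D\cup D')$, taking $y=x'$ if $x'\notin D$. Apply $(y\;n)$ to the first flag and then, if $y\ne x$, apply $(x\;n)$. Lemma~\ref{shift} shows that $(n,D\cup\{y\})\in\F$. This flag is adjacent to the second one, a contradiction.

Let $\mathcal N$ be the set of $s$-subsets $Q$ of $[n-1]$ with $(n,Q)\notin\F$. We count the disjoint pairs $(D,Q)\in\mathcal D\times\mathcal N$. Suppose that $D\cup\{n\}$ is the tail of $w$ flags of $\F$. At least $\frac ws\binom{b-1}{s-1}$ of the $s$-subsets of the $b$-set $[n-1]\setminus D$ contain one of their heads, and all of these lie in $\mathcal N$. On the other hand $b-1\ge2(s-1)$, so by the Erd\H os-Ko-Rado theorem each $Q$ is disjoint from at most $\binom{b-2}{s-2}$ members of $\mathcal D$. Therefore
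\begin{equation}\label{count}
\frac{|\F_0|}{s}\binom{b-1}{s-1}\le|\mathcal N|\binom{b-2}{s-2}.
\end{equation}
This says that $|\mathcal N|\ge\lambda|\F_0|$ with $\lambda=\frac{b-1}{s(s-1)}$. Hence
\[
t=\binom{n-1}{s}-|\mathcal N|+|\F_0|\le\binom{n-1}{s}+(1-\lambda)|\F_0|.
\]
If $n>s^2+1$, then $\lambda>1$ and we are done. Otherwise $\lambda\le1$. The Erd\H os-Ko-Rado theorem gives $|\F_0|\le b|\mathcal D|\le b\binom{n-2}{s-2}$. Since $\lambda b\binom{n-2}{s-2}=\binom{n-2}{s}$, we obtain
\[
t\le\binom{n-2}{s-1}+b\binom{n-2}{s-2}=\sigma_n-\sigma_{n-1}.\qedhere
\]
\end{proof}

\section{Open problems}\label{open}

Problem 1: Classify the largest independent sets of $\Gamma(n,\{1,n-s\})$ for $s\ge3$. Can an exchange as in Lemma~\ref{key} replace shifting here too?

Problem 2: Let $a+b<n<2b$. Is the set of Example~\ref{star} a largest independent set of $\Gamma(n,\{a,b\})$ whenever $a(b-1)\le(n-b)(n-b-1)$? In this range it is largest among the examples of \cite{Metsch}, and for $a=1$ the answer is yes by Theorem~\ref{main3}.

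\end{document}
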